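# Square magnon crystal in a binary Bose-Einstein condensate near a p-wave resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field ground state of a weakly miscible Bose mixture beyond the self-localization of its magnons. We assume a narrow interspecies $p$-wave resonance and ferromagnetic interactions between the molecules. The magnon mass diverges first, and the mixture turns into the known spin helix. We obtain the transverse magnon dispersion of the helix in closed form and find a magnetoroton. We prove that, asymptotically close to its softening, the energy is minimized by a square *magnon crystal*: a checkerboard of polarized columns, encircled in alternating senses by the orbital angular momentum of the molecules. The minimization runs over all three-dimensional configurations in boxes of arbitrary size.

---

A roton [1] that reaches zero energy signals crystallization of a superfluid, a scenario now realized in dipolar gases [2]. The roton fixes the period of the crystal but not its lattice. A continuum of wavevectors softens at once, and Bogoliubov theory does not distinguish between stripes, lattices, quasicrystals and disordered superpositions. The lattice is usually chosen by comparing a few trial states, which leaves the true ground state undecided.

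Binary mixtures offer a route to rotons that needs only short-range forces. Andreev and Utesov [3] found that interspecies $p$-wave attraction makes the magnons heavy. At small momentum ($\hbar=1$),

$$
\omega^2\simeq\frac{p^2}{m_*}\,n(g_{\uparrow\uparrow}-g_{\uparrow\downarrow}),\qquad m_*=\frac{m}{1-12\pi n|v|},\tag{1}
$$

where $n$ is the density of each component, $g_{\sigma\sigma'}=4\pi a_{\sigma\sigma'}/m$, and $v<0$ is the scattering volume. They argued that near a resonance the magnons self-localize at finite momentum, forming a magnetoroton, and conjectured that a magnon crystal with alternating currents follows. Their later two-dimensional study [4] leaves the new ground state open. In a two-channel model, Radzihovsky and Choi [5,6] found instead that the two species condense at opposite momenta, together with a uniform molecular condensate. This plane wave is a spin helix, and it is also the starting point of Ref. [7]. For ferromagnetic molecules, Ref. [6] expressly leaves more general lattices undecided.

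In this Letter we show that the magnon crystal does arise in the two-channel model, and we identify it. The magnetoroton belongs to the helix rather than to the uniform mixture. For a narrow resonance it softens at

$$
p_r^2=\frac{96\pi n}{|k_0|}\sqrt\lambda\,(1-\sqrt\lambda),\qquad \lambda=\frac{|k_0|(a_{\uparrow\uparrow}-a_{\uparrow\downarrow})}{6},\tag{2}
$$

provided $0<\lambda<1$. Here $k_0$ is the $p$-wave effective-range momentum. At a small distance $\epsilon$ beyond the softening, the ground state has

$$
n_\uparrow-n_\downarrow\propto\sqrt\epsilon\,(\cos p_ry+\cos p_rz),\qquad \mathbf L\propto\nabla(n_\uparrow-n_\downarrow)\times\mathbf e_x,\tag{3}
$$

where $x$ is the helix axis and $\mathbf L$ is the density of molecular angular momentum. We prove this without any ansatz, in the limit of a narrow resonance followed by $\epsilon\to0$.

We begin with the model and its spectrum. The mean-field energy density of the atoms $\psi_\sigma$ and the $p$-wave molecules $\boldsymbol\phi\in\mathbb C^3$ is [5,6]

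$$
\begin{aligned}
\mathcal H={}&\sum_\sigma\frac{|\nabla\psi_\sigma|^2}{2m}+\frac{|\nabla\boldsymbol\phi|^2}{4m}+(\nu-2\mu)|\boldsymbol\phi|^2+\alpha\,\mathrm{Re}\big[\boldsymbol\phi^*\!\cdot(\psi_\uparrow\nabla\psi_\downarrow-\psi_\downarrow\nabla\psi_\uparrow)\big]\\
&+\frac{g_{\uparrow\uparrow}}2(n_\uparrow^2+n_\downarrow^2)+g_{\uparrow\downarrow}n_\uparrow n_\downarrow+(g_{am}|\boldsymbol\phi|^2-\mu)(n_\uparrow+n_\downarrow)+\frac{g_1}2|\boldsymbol\phi|^4+\frac{g_2}2|\boldsymbol\phi\cdot\boldsymbol\phi|^2,
\end{aligned}\tag{4}
$$

with $n_\sigma=|\psi_\sigma|^2$. The tree-level $T$-matrix $\alpha^2\,\mathbf k\cdot\mathbf k'/(k^2/m-\nu)$ gives $v=-m\alpha^2/(12\pi\nu)$ and $k_0=-24\pi/(m\alpha)^2$. We set $g=(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})/2$ and define $n$ by $\mu=2gn$. The width of the resonance is measured by

$$
\eta=\frac{m\alpha^2}{g}=\frac{12}{|k_0|(a_{\uparrow\uparrow}+a_{\uparrow\downarrow})}.
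$$

We measure energies in $m\alpha^2n$ and momenta in $m\alpha\sqrt{2n}$, and write $\psi_\sigma=\sqrt{2n}\,u_\sigma$ and $\boldsymbol\phi=\sqrt{2n\eta}\,\boldsymbol\Phi$. After completing squares, $e=(\mathcal H+2gn^2)/(2\eta m\alpha^2n^2)$ becomes

$$
e=|\mathbf d|^2+2\lambda\vartheta^2+\Big(\frac{R-1}{\eta}+\gamma|\boldsymbol\Phi|^2\Big)^2+\tfrac12|\nabla\boldsymbol\Phi|^2+U(\boldsymbol\Phi).\tag{5}
$$

Here $|\mathbf d|^2=|\mathbf d_\uparrow|^2+|\mathbf d_\downarrow|^2$, and

$$
\begin{gathered}
\mathbf d_\uparrow=\frac{\nabla u_\uparrow}{\sqrt\eta}-\boldsymbol\Phi u_\downarrow^*,\qquad \mathbf d_\downarrow=\frac{\nabla u_\downarrow}{\sqrt\eta}+\boldsymbol\Phi u_\uparrow^*,\\
R=|u_\uparrow|^2+|u_\downarrow|^2,\qquad \vartheta=\frac{|u_\uparrow|^2-|u_\downarrow|^2}{2\sqrt\eta},\\
U=-\tau|\boldsymbol\Phi|^2+\gamma_1|\boldsymbol\Phi|^4+\gamma_2|\boldsymbol\Phi\cdot\boldsymbol\Phi|^2 .
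\end{gathered}
$$

The couplings are $\gamma=g_{am}/g-\eta/2$, $\gamma_1=g_1/g-\gamma^2$ and $\gamma_2=g_2/g$. We assume $\gamma_1>0$ (stability) and $\gamma_2>0$ (ferromagnetic molecules), and put $\Gamma=\gamma_1+\gamma_2$. The control parameter is $\tau=1-\tilde\nu/(m\alpha^2n)$, where $\tilde\nu=\nu+2ng_{am}-2\mu$ is the shifted detuning. For $\tilde\nu>0$ this reads $\tau=1-(12\pi n|\tilde v|)^{-1}$, with $\tilde v$ the scattering volume at $\tilde\nu$.

For $\tau\le0$ we have $e\ge0$, so the uniform mixture is a ground state. For $\tau>0$ there is the helix of Refs. [5,6],

$$
u_{\uparrow,\downarrow}=\sqrt{R_0/2}\;e^{\pm iQx},\qquad \boldsymbol\Phi=iA\,\mathbf e_x,\tag{6}
$$

with $A^2=\tau/2\Gamma$, $Q=\sqrt\eta A$ and $R_0=1-\eta\gamma A^2$. Its energy is $e_h=-\tau^2/4\Gamma$.

Magnons travelling across the helix have $\delta u_{\uparrow,\downarrow}=\pm\sqrt\eta\,w(y)\,u_{\uparrow,\downarrow}$ and $\delta\boldsymbol\Phi=\xi(y)\mathbf e_y$. They decouple from the other modes with the same wavevector. Indeed, they alone are even under $z\to-z$ and odd under the combination of $\uparrow\leftrightarrow\downarrow$, $\boldsymbol\Phi\to-\boldsymbol\Phi$ and the reflection $x\to-x$. To second order, Eq. (5) gives

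$$
e_2=R_0|w'-\xi|^2+R_0M(\mathrm{Re}\,w)^2+\tfrac12|\xi'|^2-\Delta(\mathrm{Re}\,\xi)^2-\Delta'(\mathrm{Im}\,\xi)^2,
$$

where $M=2\lambda R_0+4Q^2$. The helix has $\Delta=2\gamma_2\tau/\Gamma$ and $\Delta'=0$. The uniform mixture has $R_0=1$, $Q=0$ and $\Delta=\Delta'=\tau$. The canonical fields are $\sqrt{R_0}\,w$ and $\xi$, so the squared frequencies are the eigenvalues of the product of the $2\times2$ forms for their real and imaginary parts:

$$
\begin{aligned}
\omega_\pm^2&=\tfrac12\big(T\pm\sqrt{T^2-4P}\big),\\
T&=p^2(p^2+M+2R_0)+(R_0+\tfrac12p^2-\Delta)(R_0+\tfrac12p^2-\Delta'),\\
P&=p^2(\tfrac12p^2-\Delta')\big[MR_0+(p^2+M)(\tfrac12p^2-\Delta)\big].
\end{aligned}\tag{7}
$$

In the uniform mixture, Eq. (7) gives $\omega_-^2\simeq2\lambda p^2(1-12\pi n|\tilde v|)$ at small $p$. This is Eq. (1), and the threshold agrees with Ref. [6]. No finite momentum softens earlier, since $P>0$ for $\tau\le0$ and $p\neq0$. The difference from Ref. [3] is clearest at $\lambda=0$, where

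$$
\omega=p^2+\frac{p^2}{\omega-1+\tau-p^2/2}.
$$

Inserting the bare energy $\omega=p^2$ on the right produces the on-shell pole responsible for the dip in Ref. [3]. A soft mode has $\omega=0$, where there is no pole.

The helix does have a magnetoroton. For $M<2R_0$, the bracket in $P$ first vanishes at

$$
p^2=\sqrt{2MR_0}-M,\qquad \Delta=\sqrt{2MR_0}-M/2.\tag{8}
$$

This holds at any $\eta$. The soft mode modulates $\mathbf L\propto\mathrm{Im}(\boldsymbol\Phi^*\times\boldsymbol\Phi)$ at first order in its amplitude. With $s=\sqrt\lambda$, the limit $\eta\to0$ of Eq. (8) is

$$
p^2=q^2\equiv2s(1-s),\qquad \Delta=\Delta_*\equiv s(2-s),\qquad \tau=\tau_*\equiv\frac{\Gamma\Delta_*}{2\gamma_2}.
$$

The first relation is Eq. (2). From now on $\Delta=2\gamma_2\tau/\Gamma$ and $\epsilon=\Delta-\Delta_*$.

We now state the result on the ground state. Fix $\gamma$, $\gamma_1$, $\gamma_2$ and $0<\lambda<1$, and define

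$$
\begin{gathered}
c=\frac{\gamma_1-\gamma_2}{\Gamma},\qquad W_0=\frac{4\gamma_1\gamma_2}{\Gamma},\qquad W(k)=W_0+\Gamma c^2\frac{2+k^2}{2+k^2+4\tau_*},\\
\Lambda=W_0+\tfrac14W(2q),\qquad \chi_\square=\frac{\cos qy+\cos qz}{q\sqrt{2\Lambda}} .
\end{gathered}\tag{9}
$$

We describe a configuration by $\vartheta$ and by the gauge-invariant molecular field

$$
\mathbf C=\mathbf b+i\mathbf a=\Theta\boldsymbol\Phi,\qquad \Theta=2u_\uparrow^*u_\downarrow^*.
$$

Let $\mathcal E_\eta$ be the infimum of the mean energy $\langle e\rangle$ over all configurations that are periodic in a rectangular box of any size.

**(I)** *If $0<\tau\le\tau_*$, then $\mathcal E_\eta\to e_h$ as $\eta\to0$.*

**(II)** *As $\epsilon\to0^+$, both the upper and the lower limit of $\mathcal E_\eta$ for $\eta\to0$ equal*

$$
e_h-\frac{\epsilon^2}{4\Lambda}+o(\epsilon^2).\tag{10}
$$

**(III)** *Take any configurations with $\langle e\rangle\le\mathcal E_\eta+o(\epsilon^2)$, and let $\eta\to0$ and then $\epsilon\to0^+$. Fix $\delta>0$ and a ball of any radius. For a fraction of the positions of the ball that tends to one, $(\vartheta/\sqrt\epsilon,\ \mathbf b/\sqrt\epsilon,\ \mathbf a)$ lies within $L^1$ distance $\delta$ of a rotated and translated copy of $\big((1-s)\chi_\square,\ \nabla\chi_\square,\ A\mathbf e_x\big)$.*

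Statement (III) is the precise form of Eq. (3). It covers the ground states of large cubes, because any fixed periodic state can be cut off near the walls at a cost that vanishes with the surface-to-volume ratio.

The proof uses the method of random translations [8]. Shifting a periodic configuration by a vector chosen uniformly in its box makes it a stationary random field, and $\langle\cdot\rangle$ becomes an expectation. The theorems of Rellich, Prokhorov and Skorokhod then give the following standard rule. If $\langle|X|\rangle$ is bounded along a sequence of stationary fields, a subsequence can be realized on one probability space so that it converges almost surely in $H^{-2}_{\rm loc}$ to a stationary limit. If $\langle|\nabla X|\rangle$ is also bounded, it converges in $L^1_{\rm loc}$. Linear differential relations survive the limit, terms with $\langle|X|\rangle\to0$ drop out, and $\langle|X|^2\rangle$ is lower semicontinuous.

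We first let $\eta\to0$ at bounded energy. Equation (5) bounds $\langle|\mathbf d|^2\rangle$, $\langle\vartheta^2\rangle$, $\langle|\nabla\boldsymbol\Phi|^2\rangle$ and $\langle|\boldsymbol\Phi|^4\rangle$. It follows that

$$
\langle(R-1)^2\rangle=O(\eta^2),\qquad \langle|\nabla u|^2\rangle\le2\eta\langle|\mathbf d|^2+R|\boldsymbol\Phi|^2\rangle=O(\eta).
$$

The field $\mathbf J=(u_\uparrow^*\nabla u_\uparrow-u_\downarrow^*\nabla u_\downarrow)/\sqrt\eta$ obeys

$$
\mathrm{Re}\,\mathbf J=\nabla\vartheta,\qquad |\nabla\times\mathbf J|\le\frac{|\nabla u|^2}{\sqrt\eta},\qquad \mathbf J-\mathbf C=u_\uparrow^*\mathbf d_\uparrow-u_\downarrow^*\mathbf d_\downarrow .
$$

Thus the curl of $\mathbf J$ vanishes in the limit. Also $\mathbf J-\mathbf C=\sqrt R\,\mathbf Z$ with $|\mathbf Z|\le|\mathbf d|$, and $\langle|\mathbf J-\mathbf C-\mathbf Z|\rangle\to0$.

Next write $\Theta=|\Theta|\hat\Theta$. We have $\big||\Theta|-1\big|\le|R-1|+2\sqrt\eta|\vartheta|$ and $|\nabla\Theta|\le2\sqrt R\,|\nabla u|$. Hölder's inequality therefore gives

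$$
\langle|\mathbf C-\hat\Theta\boldsymbol\Phi|\rangle\to0,\qquad \langle|\nabla\mathbf C-\hat\Theta\nabla\boldsymbol\Phi|\rangle\to0 .
$$

The potential $U$ is phase invariant and bounded below, so Fatou's lemma applies to it. We obtain stationary limit fields with $\liminf\langle e\rangle\ge\langle e_0\rangle$, where

$$
e_0=|\nabla\vartheta-\mathbf b|^2+|\mathbf j-\mathbf a|^2+2\lambda\vartheta^2+\tfrac12|\nabla\mathbf C|^2+U(\mathbf C),\tag{11}
$$

and $\mathbf j=\mathrm{Im}\,\mathbf J$ is curl free. The fields $\vartheta$ and $\mathbf C$ converge in $L^1_{\rm loc}$.

The energy (11) can be rearranged exactly. Using $|\mathbf C\cdot\mathbf C|^2=(a^2-b^2)^2+4(\mathbf a\cdot\mathbf b)^2$, we have

$$
U=e_h+\Gamma(a^2-A^2+cb^2)^2+4\gamma_2(\mathbf a\cdot\mathbf b)^2+W_0b^4-\Delta b^2 .
$$

Integration by parts and $1-\Delta_*=(1-s)^2$ give

$$
\begin{aligned}
&\big\langle|\nabla\vartheta-\mathbf b|^2+2\lambda\vartheta^2+\tfrac12|\nabla\mathbf b|^2-\Delta_*b^2\big\rangle\\
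&\qquad=\big\langle|\nabla\vartheta-(1-s)\mathbf b|^2+\tfrac12(\nabla\cdot\mathbf b+2s\vartheta)^2+\tfrac12|\nabla\times\mathbf b|^2\big\rangle\equiv\mathcal Q .
\end{aligned}\tag{12}
$$

Hence

$$
\begin{aligned}
\langle e_0\rangle-e_h={}&\mathcal Q+\big\langle4\gamma_2(\mathbf a\cdot\mathbf b)^2+|\mathbf j-\mathbf a|^2+\tfrac12|\nabla\mathbf a|^2+\Gamma(a^2-A^2+cb^2)^2\big\rangle\\
&+\langle W_0b^4-\epsilon b^2\rangle .
\end{aligned}\tag{13}
$$

For $\epsilon\le0$ every term is nonnegative. The helix attains $e_h$, which proves (I). For constant $\vartheta$ and $\mathbf C$, the right-hand side is at least $(1-\Delta)b^2$. No such plane wave improves on the helix until $\Delta=1$, which lies strictly beyond $\Delta_*$.

Now let $\epsilon\to0^+$ along fields with $\langle e_0\rangle\le e_h$. By Eq. (13), $\langle b^4\rangle=O(\epsilon^2)$, and each square in Eq. (13), including those in $\mathcal Q$, has mean $O(\epsilon^2)$. The left-hand side of Eq. (12) then shows that $\langle\vartheta^2+|\nabla\vartheta|^2+|\nabla\mathbf b|^2\rangle=O(\epsilon)$. We may therefore take limits of $\mathbf b/\sqrt\epsilon$, of $\mathbf a$, and of

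$$
\chi=\frac{\vartheta}{(1-s)\sqrt\epsilon},\qquad h=\frac{a^2-A^2}{\epsilon},\qquad G_{il}=\frac{\partial_ia_l}{\epsilon},\qquad \mathbf Y=\frac{\mathbf j-\mathbf a}{\epsilon}.
$$

The fields $\mathbf b/\sqrt\epsilon$ and $\mathbf a$ have bounded gradients and fourth moments, so they converge strongly in mean square. The fields $h$, $G$ and $\mathbf Y$ converge weakly.

In the limit, $\mathbf a$ is constant in space and has length $A$, with $A^2=\tau_*/2\Gamma$. The squares in $\mathcal Q$ and the term $(\mathbf a\cdot\mathbf b)^2$ force

$$
\mathbf b/\sqrt\epsilon\to\nabla\chi,\qquad \nabla^2\chi=-q^2\chi,\qquad \mathbf a\cdot\nabla\chi=0 .
$$

The helix thus confines the pattern to a plane. Setting $B=|\nabla\chi|^2$, we obtain

$$
\liminf\frac{\langle e_0\rangle-e_h}{\epsilon^2}\ge F\equiv\big\langle|\mathbf Y|^2+\tfrac12|G|^2+\Gamma(h+cB)^2+W_0B^2-B\big\rangle.\tag{14}
$$

The following relations also pass to the limit, the last because it involves the product of a weakly and a strongly convergent field:

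$$
\partial_iG_{lm}=\partial_lG_{im},\qquad \partial_iY_l-\partial_lY_i=G_{li}-G_{il},\qquad \partial_ih=2G_{il}a_l.\tag{15}
$$

By ergodic decomposition it suffices to bound $F$ for an ergodic field. We may then take $\mathbf a=A\mathbf e_x$.

Let $\bar B=\langle B\rangle$, and let $S(d\mathbf k)$ be the spectral measure of $B-\bar B$. It is carried by $k_x=0$, and ergodicity removes any weight at $\mathbf k=0$. Since $\chi$ has its spectrum on the circle $k=q$, the measure $S$ is confined to $k\le2q$.

On the spectral components with $k_x=0$ and $\mathbf k\ne0$, Eq. (15) gives

$$
G_{xl}=0,\qquad G_{lx}=\frac{ik_lh}{2A},\qquad Y_x=-\frac{h}{2A}.
$$

On these components the first three terms of $F$ are therefore at least

$$
\Gamma\,\frac{2+k^2}{4\tau_*}|h|^2+\Gamma|h+cB|^2\ \ge\ \big[W(k)-W_0\big]\,|B|^2 .
$$

The other components contribute nonnegatively. The function $W$ is positive and concave in $k^2$, so $W(k)\ge W(2q)k^2/4q^2$ for $k\le2q$. Consequently

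$$
F\ \ge\ W_0\bar B^2-\bar B+\int W\,dS\ \ge\ W_0\bar B^2-\bar B+\frac{W(2q)}{4q^2}\,\langle|\nabla B|^2\rangle.\tag{16}
$$

The lattice is selected by the last term. Amplitude equations for convection between poorly conducting plates show that a quartic gradient nonlinearity favours squares [9]. Here we need a bound valid for every planar wave, periodic or not. We claim that

$$
\langle|\nabla B|^2\rangle\ge q^2\bar B^2,\tag{17}
$$

and that equality holds only if $\chi$ is the sum of two orthogonal standing waves of equal amplitude.

To prove this, set $q=1$, $D=\partial_y+i\partial_z$ and $\chi_l=D^l\chi$. Then $B=|\chi_1|^2$, and for $l\ge1$

$$
\bar D\chi_l=-\chi_{l-1},\qquad \nabla^2|\chi_l|^2=|\chi_{l+1}|^2+|\chi_{l-1}|^2-2|\chi_l|^2.\tag{18}
$$

Since $\langle B^2\rangle$ is finite, interior elliptic estimates give finite fourth moments for $\chi$ and all its derivatives. Integration by parts yields $\langle\chi^2\rangle=\bar B$ and $\langle\chi^4\rangle=3\langle\chi^2B\rangle$.

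The symbols of $D$ and $\bar D$ have the same modulus. Applied to $\chi_1^2$, this gives $\langle B|\chi_2|^2\rangle=\langle B\chi^2\rangle$. With Eq. (18) at $l=1$ we find

$$
\langle|\nabla B|^2\rangle=-\langle B\nabla^2B\rangle=2\langle B^2\rangle-\tfrac23\langle\chi^4\rangle.\tag{19}
$$

For the same reason, the identity $\bar D(\chi_1^2)=-D(\chi^2)$ and ergodicity imply that $\chi_1^2$ and $\chi^2$ have equal variances:

$$
\langle B^2\rangle-|\langle\chi_1^2\rangle|^2=\langle\chi^4\rangle-\bar B^2.\tag{20}
$$

We eliminate $\langle\chi^4\rangle$ between Eqs. (19) and (20), and use $\langle B^2\rangle=\bar B^2+\int dS$ and $\langle|\nabla B|^2\rangle=\int k^2dS$. The result is the sum rule

$$
\langle|\nabla B|^2\rangle=\bar B^2+|\langle\chi_1^2\rangle|^2+\tfrac12\int(4-k^2)\,dS.\tag{21}
$$

The integral is nonnegative because $k\le2$, which proves Eq. (17).

Suppose that equality holds and $\chi\not\equiv0$. Then $S$ is carried by $k=2$, so $\nabla^2B=-4(B-\bar B)$. By Eq. (18) this means

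$$
|\chi_2|^2+2|\chi_1|^2+\chi^2=4\bar B .
$$

Applying $\nabla^2$ once gives $|\chi_3|=|\chi_1|$, and applying it again gives $|\chi_4|=|\chi|$. Where $\chi\ne0$, the ratio $\kappa=\chi_4/\chi$ has unit modulus and obeys $\nabla\cdot(\chi^2\nabla\kappa)=0$. Therefore

$$
0=\nabla\cdot(\chi^2\nabla|\kappa|^2)=2\chi^2|\nabla\kappa|^2 .
$$

Thus $\kappa$ is locally constant, and by analyticity $D^4\chi=\kappa\chi$ holds everywhere with a single constant $\kappa$. The Fourier transform of $\chi$ is then supported on the four simple roots of $(k_y+ik_z)^4=\kappa$. These describe two orthogonal standing waves, and the remaining condition $\langle\chi_1^2\rangle=0$ makes their amplitudes equal.

Equations (16) and (17) now give

$$
F\ge\Lambda\bar B^2-\bar B\ge-\frac1{4\Lambda},\tag{22}
$$

with equality only if $\chi$ is a rotated and translated copy of $\chi_\square$. This is the lower bound in (II).

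For the upper bound, put $B=|\nabla\chi_\square|^2$, so that $\bar B=1/2\Lambda$. The fluctuating part of $B$ has wavenumber $2q$ and variance $\bar B^2/4$. Choose

$$
\begin{gathered}
\vartheta=(1-s)\sqrt\epsilon\,\chi_\square,\qquad \mathbf b=\sqrt\epsilon\,\nabla\chi_\square,\qquad \mathbf a=\Big(A+\frac{\epsilon h}{2A}\Big)\mathbf e_x,\qquad \mathbf j=\langle\mathbf a\rangle,\\
h=-c\bar B-\frac{2c\tau_*}{1+2q^2+2\tau_*}(B-\bar B).
\end{gathered}
$$

Then $\mathcal Q$ and $\mathbf a\cdot\mathbf b$ vanish, and Eq. (13) equals $-\epsilon^2/4\Lambda+O(\epsilon^3)$. At finite $\eta$ we take

$$
\boldsymbol\Phi=\mathbf b+i\mathbf a,\qquad u_{\uparrow,\downarrow}=\Big[\tfrac12\big(1-\eta\gamma|\boldsymbol\Phi|^2\big)\big(1\pm2\sqrt\eta\,\vartheta\big)\Big]^{1/2}e^{\pm i\sqrt\eta\,jx}.
$$

This configuration is periodic, and its energy density (5) equals $e_0+O(\sqrt\eta)$. This completes the proof of (II).

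For the configurations in (III), the double limit has $F\le-1/4\Lambda$. Almost every ergodic component must therefore saturate Eq. (22) and be a square crystal. The set of fields at distance at least $\delta$ from all such crystals is closed in $L^1$ of the ball. If its probability did not tend to zero, it would retain positive probability in the limit, which is impossible. This proves (III).

As an illustration, take $\lambda=1/4$ and $\gamma_1=\gamma_2$. The magnons self-localize at $12\pi n|\tilde v|=1$, and the helix is optimal up to $12\pi n|\tilde v|=4$. There the crystal appears with $q^2=1/2$. For stripes the coefficient $\Lambda$ is replaced by $W_0+W(2q)/2$, so the square crystal gains $6/5$ times as much energy. Its angular momentum, proportional to $\mathbf b\times\mathbf a$, follows the level lines of $\chi_\square$ and circles the $\uparrow$-rich and $\downarrow$-rich columns in opposite senses. The bound current $\tfrac12\nabla\times\mathbf L$ runs along the columns and alternates in direction. In the picture proposed in Ref. [3], it was the currents that circled the domains.

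An interspecies $p$-wave resonance has been seen in $^{85}$Rb-$^{87}$Rb [10], and heteronuclear $p$-wave molecules have recently been produced [11]. Our result requires a narrow resonance, $0<a_{\uparrow\uparrow}-a_{\uparrow\downarrow}<6/|k_0|$ and $g_2>0$. We know of no mixture in which all three conditions have been established. The model omits quantum fluctuations, losses and the dipolar splitting of the resonance. The proof is also asymptotic: it gives square order on every fixed length scale, but neither exact periodicity at fixed $\epsilon$ nor numerical bounds on $\eta$ and $\epsilon$.

Within the two-channel mean-field theory, self-localization of magnons thus proceeds in two stages. The divergence of the magnon mass produces a helix, and the magnetoroton of that helix produces a square crystal. This establishes a magnon crystal of the kind conjectured in Ref. [3] as a global energy minimum, and it settles, in the regime above, the lattice question left open in Ref. [6].

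---

[1] L. D. Landau, J. Phys. USSR **11**, 91 (1947).

[2] L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

[3] S. V. Andreev and O. I. Utesov, arXiv:1811.10099.

[4] O. I. Utesov and S. V. Andreev, arXiv:2404.04440.

[5] L. Radzihovsky and S. Choi, Phys. Rev. Lett. **103**, 095302 (2009).

[6] S. Choi and L. Radzihovsky, Phys. Rev. A **84**, 043612 (2011).

[7] Z. Li, J.-S. Pan, and W. V. Liu, arXiv:1905.08463.

[8] G. Alberti and S. Müller, Commun. Pure Appl. Math. **54**, 761 (2001); E. Sandier and S. Serfaty, Commun. Math. Phys. **313**, 635 (2012).

[9] F. H. Busse and N. Riahi, J. Fluid Mech. **96**, 243 (1980); M. R. E. Proctor, J. Fluid Mech. **113**, 469 (1981).

[10] S. B. Papp, J. M. Pino, and C. E. Wieman, Phys. Rev. Lett. **101**, 040402 (2008).

[11] F. Jia, Z. Guo, Z. Huang, and D. Wang, arXiv:2601.12858.
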